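\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}

\title{Truthful allocation in hyperstars by merging the leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Christodoulou, Koutsoupias and Kov\'acs
  that their Hybrid Mechanism is truthful and $(k+1)$-approximate for scheduling on
  hyperstars with $k$ roots. We regard all the leaves as one player whose cost is
  their largest load, which turns the allocation rule into VCG for $k+1$ players.
  The proof exhibits the payments, uses no characterization of truthfulness, and
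  does not need the costs to be additive. The same argument recovers the known bound
  for multigraphs and extends the bounds for $L^p$-norm minimization from stars to
  hyperstars. With one extra weight, it improves the ratio for $d$-degenerate graphs
  from $2d+2$ to $(1+\sqrt d)^2$.
\end{abstract}

\section{Introduction}

In mechanism design, the input of an algorithm is held by selfish players, and
payments are used to make honest reporting their best strategy. Two classical
techniques achieve this. The Vickrey-Clarke-Groves (VCG)
mechanism~\cite{Vic61,Cla71,Gro73} works for arbitrary costs, provided that we
minimize their sum. Threshold payments~\cite{Mye81,AT01} work for any monotone
allocation rule, provided that each player holds a single number.

Makespan minimization on unrelated machines, proposed as a test case by Nisan and
Ronen~\cite{NR01}, fits neither technique. VCG is $n$-approximate for $n$ machines,
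and it is now known that no deterministic truthful mechanism does
better~\cite{CKK23}.

Much more is possible when most machines can process only one task. Christodoulou,
Koutsoupias and Kov\'acs~\cite{CKK21} introduced the \emph{Hybrid Mechanism} for
this situation. Its ratio does not depend on the number of single-task machines, and
it is the building block of their mechanisms for trees, planar graphs and other
sparse graphs. The purpose of this note is to simplify its analysis.

\subsection{Summary of Results}

\subparagraph*{Hyperstars.}
A \emph{hyperstar} has a set $M$ of $m$ tasks, $k\ge1$ \emph{roots} and $m$
\emph{leaves}. Root $i$ can process any set $S\subseteq M$, at cost
$r_i(S)=\sum_{j\in S}r_{ij}$. Leaf $j$ can process only task $j$, at cost $\ell_j$.
A \emph{star} is a hyperstar with $k=1$. An allocation $X$ gives disjoint sets
$X_1,\dots,X_k$ to the roots, and every task outside $T(X)=X_1\cup\dots\cup X_k$ to
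its leaf.

\begin{definition}[Hybrid Mechanism~\cite{CKK21}]\label{def:hybrid}
  Fix an order of the allocations, independent of the bids. The Hybrid Mechanism
  outputs the first allocation that minimizes the \emph{score}
  \[
    \Phi(X)=\sum_{i=1}^k r_i(X_i)+\max_{j\notin T(X)}\ell_j ,
  \]
  where the maximum of the empty set is $0$.
\end{definition}

In~\cite{CKK21} the same rule is written as two nested minimizations, one over $T$
and one over the ways of dividing $T$ among the roots. The main result is the
following (Theorem~2 and Corollary~41 there).\footnote{Statement numbers and
  comparisons refer to the arXiv version of~\cite{CKK21}. We have not compared with
  any later journal version.}

\begin{theorem}\label{thm:main}
  For every $k\geq 1$ and every tie-breaking order, the Hybrid Mechanism on
  hyperstars with $k$ roots is truthful and $(k+1)$-approximate. In particular, it
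  is $2$-approximate on stars.
\end{theorem}

The complete proof is in Section~\ref{sec:hyperstars} and depends on nothing else in
this note. If we merge the leaves into one player, the makespan becomes the maximum
of $k+1$ costs and the score becomes their sum. The ratio and the truthfulness of
the roots then follow exactly as for VCG. It remains to pay the individual leaves,
and this takes one comparison, because a leaf has only two possible outcomes.

\subparagraph*{(Multi)Graphs.}
In Section~\ref{sec:graphs} we derive the bound of~\cite{CKK21} for the Star-Cover
Mechanism. A weight on the merged player improves the ratio from $2d+2$ to
$(1+\sqrt d)^2$ for $d$-degenerate graphs with $d\geq 2$, and from $8$ to less than
$7.47$ for planar graphs. For completeness, we also include the proof that the
ratio $2$ is optimal for stars.

\subparagraph*{Other objectives and scores.}
For minimizing the $L^p$-norm of the loads, the same proof gives ratio
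$(k+1)^{|1-1/p|}$ for every $p>0$ (Section~\ref{sec:lp}). The case $k=1$ is
in~\cite{CKK21}. Section~\ref{sec:general} treats more general scores.

\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one.
Its bound on the ratio is already short: it applies the guarantee of VCG to the
roots and then adds the leaves. Most of the work goes into
truthfulness~\cite[Section~6]{CKK21}, where the proof
\begin{enumerate}\itemsep0pt
\item replaces truthfulness by weak monotonicity, using the theorem of Saks and
  Yu~\cite{SY05}, and invokes a description of the weakly monotone rules for a
  single root;
\item defines a critical value $\psi_j$ for the root's bid on each task, and proves
  two lemmas about it;
\item studies $\psi_j$ as a function of $\ell_j$, with a further argument for ties;
\item passes from stars to hyperstars by constructing an auxiliary set function for
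  each root, checking its monotonicity, and redefining the critical values.
\end{enumerate}
Our proof has no characterization theorem, no functions $\psi_j$, and no passage
from one root to many. The saving comes from comparing whole allocations of the
merged instance, instead of following a root's bid on one task.

The ingredients are classical. The payments to the roots are those of
Groves~\cite{Gro73}. The comparison of a sum with a maximum is the analysis of VCG
in~\cite{NR01}, stated for all min-max problems by Mu'alem and Schapira~\cite{MS18}.
Threshold payments, and the use of a fixed tie-breaking order to obtain monotonicity,
are standard in single-dimensional mechanism design~\cite{Mye81,AT01}. The authors
of~\cite{CKK21} themselves point out that their rule resembles VCG with a sum
replaced by a maximum. For stars, they name the root's payment and give monotonicity
in $\ell_j$ as the informal reason why the leaves are truthful. For $k=1$ our
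calculation of the ratio is theirs, and our comparison for the leaves is related to
their argument for ties. Our contribution is to show that, once the leaves are
merged, these simple steps are a complete proof for every $k$.

Recent work on truthful scheduling has concentrated on unrestricted instances, where
even mechanisms that are truthful in expectation have ratio at least
$(n+1)/2$~\cite{ACKKS26,Li26,WXZ26}. We use none of these results.

\section{Preliminaries}

\noindent\textbf{Scheduling.} Each task must be given to one of the machines that
can process it, and it is public which machines these are. Costs are nonnegative
real numbers. The \emph{load} of a machine is its cost for the tasks it receives,
and the \emph{makespan} is the largest load. We write $\OPT$ for the smallest
possible makespan. A leaf \emph{works} if she receives her task, and is \emph{idle}
otherwise.

\medskip
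\noindent\textbf{Mechanism design setting.} Each machine is a player who knows her
own costs and submits a bid for them. A mechanism maps the bids to an allocation and
to payments. A player's \emph{utility} is her payment minus her true load. The
mechanism is \emph{truthful} if, whatever the others bid, each player maximizes her
utility by bidding her true costs. We also call an allocation rule truthful if some
payments make it so. It is \emph{$\rho$-approximate} if, on truthful bids, its
makespan is always at most $\rho\cdot\OPT$. All mechanisms in this note are
deterministic.

\section{Stars and Hyperstars}\label{sec:hyperstars}

We merge the leaves into one player, numbered $0$. The $k+1$ resulting players have
costs
\[
  C_0(X)=\max_{j\notin T(X)}\ell_j,
  \qquad C_i(X)=r_i(X_i)\quad (i=1,\dots,k).
\]
The makespan of $X$ is $\max_{i=0}^k C_i(X)$, and its score is
$\Phi(X)=\sum_{i=0}^k C_i(X)$. We say that $X$ \emph{beats} $Y$ if it has a smaller
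score, or has the same score and comes earlier in the fixed order. The mechanism
outputs the allocation that beats all others.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Ratio.} If $X$ is the output and $X^*$ is optimal, then
  \[
    \max_i C_i(X)\le\Phi(X)\le\Phi(X^*)\le(k+1)\max_i C_i(X^*)=(k+1)\,\OPT .
  \]

  \emph{Roots.} When the output is $X$, pay root $i$ the amount
  $-\sum_{s\ne i}C_s(X)$, computed from the other players' bids. Her utility is then
  $-\Phi(X)$, with the score evaluated at her true costs and the others' bids.
  Bidding truthfully makes the mechanism minimize exactly this score.

  \emph{Leaves.} Fix all bids except that of leaf $j$. Suppose that she works in the
  output $X$, and let her lower her bid. The score of $X$ does not rise, and the
  scores of the allocations in which she is idle do not change. So $X$ still beats
  all of these, and she still works. On the other hand, she is idle whenever her bid
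  exceeds $r_1(M)$, the score of giving everything to root~$1$. Hence there is a
  number $\pi_j\geq 0$, determined by the other bids, such that she works if she
  bids less than $\pi_j$ and is idle if she bids more. Pay her $\pi_j$ if she works,
  and nothing otherwise. With true cost $\ell_j$, her only possible utilities are
  $\pi_j-\ell_j$ and $0$, and the truthful bid obtains the larger one.
\end{proof}

The proof never splits $r_i(X_i)$ into tasks. So the theorem also holds when each
$r_i$ is an arbitrary nonnegative set function with $r_i(\emptyset)=0$.

If truthful players must have nonnegative utility, add to the payment of root $i$ the
amount $h_i=\min\{\Phi(Y):Y_i=\emptyset\}$, which does not depend on her bid. Her
utility becomes $h_i-\min_X\Phi(X)\ge0$. The leaves already have this property.

\section{Graph Balancing}\label{sec:graphs}

In this section the machines are the nodes of a multigraph and the tasks are its
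edges. An edge must be processed by one of its two endpoints, and costs are additive.

\subsection{Upper bounds for graphs and multigraphs}

A \emph{star decomposition} $\mathcal T$ is a partition of the edges into stars, each
with a designated root and without parallel edges. Let $a_v$ and $b_v$ be the numbers
of stars in which node $v$ is the root and a leaf, respectively. The \emph{contention
number} is $c(\mathcal T)=\max_v(a_v+b_v)$.

\begin{definition}[Weighted Star-Cover Mechanism]
  Fix a star decomposition $\mathcal T$ and a weight $\alpha>0$. On each star
  separately, run the Hybrid Mechanism with the bids of the leaves multiplied by
  $\alpha$. That is, minimize $C_1+\alpha C_0$.
\end{definition}

For $\alpha=1$ this is the Star-Cover Mechanism, and the last claim of the next
theorem is~\cite[Theorem~11]{CKK21}.

\begin{theorem}\label{thm:cover}
  The Weighted Star-Cover Mechanism is truthful, and the load of every node $v$ is at
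  most $(1+\alpha)(a_v+b_v/\alpha)\,\OPT$. For $\alpha=1$ it is
  $2c(\mathcal T)$-approximate.
\end{theorem}

\begin{proof}
  On each star use the payments of Theorem~\ref{thm:main}, dividing those of the
  leaves by $\alpha$. The utility of a leaf is then $1/\alpha$ times that of a leaf
  with cost $\alpha\ell_j$ in the Hybrid Mechanism, so each star is truthful. A
  player's utility is the sum of her utilities in the stars, and the true bid
  maximizes every term.

  An optimal allocation, restricted to one star, has
  $C_1+\alpha C_0\le(1+\alpha)\OPT$. Hence so does the allocation chosen on that
  star. The star therefore contributes at most $(1+\alpha)\OPT$ to the load of its
  root, and at most $(1+\alpha)\OPT/\alpha$ to the load of each leaf. Now sum over
  the stars that contain $v$.
\end{proof}

\begin{corollary}\label{cor:orient}
  If a simple graph has an orientation with all in-degrees at most $d$, where
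  $d\ge1$, then it has a truthful $(1+\sqrt d)^2$-approximate mechanism.
\end{corollary}

\begin{proof}
  Let the edges leaving each node form a star rooted at that node. Then $a_v\le1$ and
  $b_v\le d$. Take $\alpha=\sqrt d$.
\end{proof}

This is smaller than the bound $2d+2$ of~\cite{CKK21} by $(\sqrt d-1)^2$. It applies
to \emph{$d$-degenerate} graphs, whose nodes can be ordered so that each has at most
$d$ later neighbors: direct every edge towards its earlier endpoint. These include
the graphs of treewidth $d$. By a theorem of Hakimi~\cite{Hak65}, the required
orientation exists if and only if every subgraph $H$ has at most $d\,|V(H)|$ edges.
So planar graphs have $d=3$, and ratio $4+2\sqrt3<7.47$. For trees the bound remains
$4$, and we do not narrow the gap to the lower bound $2.618$ of~\cite{CKK21}.

\subsection{Lower bound for stars}

The following theorem and its proof are from~\cite[Theorem~17]{CKK21}. We only write
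out the monotonicity step, so that nothing needs to be quoted.

\begin{theorem}
  No truthful mechanism for the star with $m$ leaves has ratio below $2-2^{1-m}$.
\end{theorem}

\begin{proof}
  Give task $j\in\{1,\dots,m\}$ cost $r_j=2^{j-1}$ at the root and $\ell_j=2^j$ at
  its leaf, and let $S$ be the set that the root receives. If $S=M$, the makespan is
  $2^m-1$, whereas giving the root only task $m$ achieves $2^{m-1}$.

  Otherwise let $q$ be the largest task outside $S$. Change the root's costs to
  $r'_j=0$ on $S$ and $r'_j=r_j+\epsilon$ outside $S$, where $\epsilon>0$, and let
  $S'$ be her new set. She gains neither by bidding $r'$ with costs $r$ nor by
  bidding $r$ with costs $r'$. Adding these two inequalities gives
  $(r'-r)(S')\le(r'-r)(S)$. Since $r'-r$ is negative on $S$ and positive outside it,
  $S'=S$. So leaf $q$ still has load $2^q$, whereas giving $S\cup\{q\}$ to the root
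  achieves $2^{q-1}+\epsilon$. Let $\epsilon\to0$.
\end{proof}

\section{Mechanisms for $L^p$-norm minimization}\label{sec:lp}

We return to hyperstars, fix $0<p<\infty$, and measure an allocation by the
$L^p$-norm of the loads. Only the cost of the merged player changes. It becomes
\[
  C_0(X)=\Big(\sum_{j\notin T(X)}\ell_j^{\,p}\Big)^{1/p},
\]
and the \emph{Hybrid $L^p$ Mechanism} outputs the first allocation that minimizes
$\sum_{i=0}^kC_i(X)$. For $k=1$, the next theorem gives both bounds
of~\cite[Theorem~24]{CKK21}.

\begin{theorem}
  The Hybrid $L^p$ Mechanism on hyperstars with $k$ roots is truthful and has
  approximation ratio at most $(k+1)^{|1-1/p|}$ for the $L^p$-norm.
\end{theorem}

\begin{proof}
  The new $C_0$ does not depend on $\ell_j$ when leaf $j$ is idle. When she works, it
  is nondecreasing in $\ell_j$ and at least $\ell_j$. So the proof of truthfulness
  in Section~\ref{sec:hyperstars} applies word for word.

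  For the vector $C=(C_0,\dots,C_k)$, the objective is $\|C\|_p$ and the score is
  $\|C\|_1$. Let $\mu$ and $\nu$ be the smaller and the larger of $1$ and
  $(k+1)^{1-1/p}$. The standard comparison of norms in dimension $k+1$ says that
  $\mu\|C\|_p\le\|C\|_1\le\nu\|C\|_p$. For the output $X$ and an optimal $X^*$, we get
  \[
    \mu\|C(X)\|_p\le\|C(X)\|_1\le\|C(X^*)\|_1\le\nu\|C(X^*)\|_p ,
  \]
  and $\nu/\mu=(k+1)^{|1-1/p|}$.
\end{proof}

\section{General Hybrid Mechanisms}\label{sec:general}

The general Hybrid Mechanism of~\cite{CKK21} minimizes a score of the form
\[
  \Phi(X)=\sum_{i=1}^k\lambda_i\,r_i(X_i)+g_{T(X)}(\ell),\qquad\lambda_i\ge0 ,
\]
where the $g_T$ are real functions of the leaves' bids. Its truthfulness is derived
there from the following sufficient condition~\cite[Lemma~40(c)]{CKK21}. Our argument
proves it too, without the additional assumption that $g_T$ decreases with $T$. We do
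not treat the other two parts of that lemma, which are not needed for the upper
bounds.

\begin{proposition}
  Suppose that each $g_T$ is nondecreasing in $\ell_j$ for $j\notin T$ and
  nonincreasing in $\ell_j$ for $j\in T$. Then minimizing $\Phi$, with ties broken by
  a fixed order, is truthful.
\end{proposition}

\begin{proof}
  A root with $\lambda_i=0$ cannot affect the allocation, and we pay her nothing. Any
  other root is paid $r_i(X_i)-\Phi(X)/\lambda_i$, an expression in which her own bid
  cancels. Her utility is $-\Phi(X)/\lambda_i$, evaluated at her true costs, and the
  truthful bid maximizes it.

  When a working leaf lowers her bid, the score of the output does not rise, and the
  scores of the allocations in which she is idle do not fall. So she still works. If
  the bids at which she works are bounded, we pay her the threshold as before.
  Otherwise she works at every bid, and we pay her nothing.
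\end{proof}

Finally, the assumption that the tie-breaking order is independent of the bids cannot
simply be dropped, even in Theorem~\ref{thm:main}.

\begin{example}
  Take a star with two tasks, root costs $(0,2)$ and $\ell_2=1$. For every
  $\ell_1\le1$, the score is minimized both by $T=\emptyset$ and by $T=\{1\}$. A rule
  that chooses $T=\emptyset$ at $\ell_1=1$ and $T=\{1\}$ at $\ell_1=0$ is not
  truthful. Indeed, the payment to leaf $1$ for working would have to exceed her
  payment for being idle by at least $1$, and also by at most $0$.
\end{example}

\end{document}
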